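\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[a4paper,margin=3.2cm]{geometry}

\title{Near-colorings: a short proof of the dichotomy for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\par\noindent\textsc{Proof.} }{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$(k,j)$-coloring} splits the vertices of a graph into two sets that
induce subgraphs of maximum degree at most $k$ and at most $j$. Montassier
and Ochem proved that, for $(k,j)\ne(0,0)$ and $g\ge3$, deciding
$(k,j)$-colorability of planar graphs of girth at least $g$ is NP-complete
as soon as one such graph is not $(k,j)$-colorable. We give a short proof
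that treats all values of $k$, $j$, and $g$ at once. It uses neither
discharging nor explicit non-colorable graphs, and the only hardness result
it quotes is that of planar 3-SAT.
\end{abstract}

\section{Introduction}

A graph is \emph{$(k,j)$-colorable} if its vertices can be colored with two
colors so that the first color class induces a subgraph of maximum degree at
most $k$ and the second induces a subgraph of maximum degree at most $j$.
The $(0,0)$-colorable graphs are the bipartite graphs. For every other pair
$(k,j)$, all planar graphs of large enough girth are $(k,j)$-colorable:
girth 11 suffices for $(1,0)$~\cite{KKZ14}, and girth 7 for
$(1,1)$~\cite{BKY13}. On the other hand, girth 4 suffices for no
pair~\cite{MO15}. The complexity of the problem below the girth threshold
was determined in the following steps.

\paragraph{$(1,0)$-coloring.}
Esperet, Montassier, Ochem, and Pinlou~\cite{EMOP13} showed that on planar
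graphs of given girth, the problem is either trivial or NP-complete. Their
result also allows a bound on the maximum degree, which we do not consider.

\paragraph{$(1,1)$-coloring.}
Fiala, Jansen, Le, and Seidel~\cite{FJLS03} showed that the problem is
NP-complete on triangle-free planar graphs of maximum degree 4.

\paragraph{$(k,j)$-coloring.}
Montassier and Ochem~\cite{MO15} settled all pairs and all girths. They
first prove that some minimal non-colorable planar graph of largest possible
girth has a vertex of degree 2. This step uses explicit non-colorable graphs
of girth 4, 5, and 6, a special order on graphs, and discharging. Deleting
that vertex yields gadgets for three separate reductions, which rest on the
two results above. Dichotomies of the same kind are known for other vertex
partitions~\cite{CDO20,Del26}.

\bigskip
Our purpose is to give a simpler proof of their dichotomy.

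\begin{theorem}[Montassier and Ochem~\cite{MO15}]\label{main}
Fix integers $k,j\ge0$, not both zero, and $g\ge3$. If some planar graph of
girth at least $g$ is not $(k,j)$-colorable, then deciding
$(k,j)$-colorability is NP-complete on planar graphs of girth at least $g$.
\end{theorem}

The main change is the choice of the minimal graph. We take a minimal graph
in which \emph{some vertex cannot receive some color}. Deleting any edge at
that vertex leads to a gadget that copies either color, so no vertex of
degree 2 is needed. The gadget lets us simulate arcs that count only against
their tail, and a single reduction then covers all pairs $(k,j)$.

Several ingredients come from earlier work. Turning a minimal negative
instance into a gadget is a classical device, used for example
in~\cite{KST93,EMOP13,MO15}. Taking many parallel copies of a gadget and
applying the pigeonhole principle is how the non-colorable graphs of girth 4
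and 5 are built in~\cite{MO15}. The directed version of $(k,j)$-coloring was
studied by Bang-Jensen, Bessy, Havet, and Yeo~\cite{BBHY18}; we prove the
planar statement that we need from scratch. Reading truth values against a
reference color is the idea of the usual reduction from SAT to not-all-equal
SAT.

\bigskip
Section~\ref{gadget} builds the gadget, Section~\ref{digraphs} treats planar
digraphs, and Section~\ref{graphs} combines the two to prove
Theorem~\ref{main}.

\paragraph{Notations.}
By symmetry we assume $k\ge j$, so that $k\ge1$. The colors are $\A$ and
$\B$, and we set $d_\A=k$ and $d_\B=j$. An edge or an arc is
\emph{monochromatic} if its ends have the same color. A \emph{coloring} of a
graph always means a $(k,j)$-coloring, that is, a map $c$ from the vertices
to $\{\A,\B\}$ such that every vertex $w$ is incident with at most
$d_{c(w)}$ monochromatic edges. Digraphs may have parallel arcs. A
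\emph{coloring} of a digraph is a map $c$ from the vertices to $\{\A,\B\}$
such that every vertex $w$ is the \emph{tail} of at most $d_{c(w)}$
monochromatic arcs. In both settings, these bounds are at most $k$. Forests
have infinite girth.

\section{An equality gadget with girth at least $g$}\label{gadget}

Suppose that some planar graph of girth at least $g$ has no coloring. Call a
graph \emph{flexible} if, for every vertex and every color, some coloring
gives that color to that vertex. Our non-colorable graph is not flexible, so
it has a minimal non-flexible subgraph $G$. Choose a vertex $u$ of $G$ and a
color $\alpha$ such that no coloring of $G$ gives $\alpha$ to $u$, and let
$\beta$ be the other color.

A single vertex is flexible, and so is a disjoint union of flexible graphs.
Hence $G$ is connected and $u$ has a neighbor $v$. Let $H=G-uv$. Then
\begin{equation}\label{key}
\text{no coloring $c$ of $H$ has $c(u)=\alpha$ and $c(v)=\beta$,}
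\end{equation}
because such a coloring would also be a coloring of $G$.

The graph $L$ consists of two vertices $x,y$ and $4k+2$ disjoint copies of
$H$. In $2k+1$ of the copies we join $u$ to $x$ and $v$ to $y$. In the other
$2k+1$ copies we join $u$ to $y$ and $v$ to $x$ (Figure~\ref{figL}).

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.4pt}]
\draw[fill=gray!15] (3,0.7) ellipse (1 and 0.35);
\draw[fill=gray!15] (3,-0.7) ellipse (1 and 0.35);
\node at (3,0.7) {$H$};
\node at (3,-0.7) {$H$};
\node[dot,label=left:$x$] (x) at (0,0) {};
\node[dot,label=right:$y$] (y) at (6,0) {};
\node[dot,label=above:$u$] (u1) at (2,0.7) {};
\node[dot,label=above:$v$] (v1) at (4,0.7) {};
\node[dot,label=below:$v$] (v2) at (2,-0.7) {};
\node[dot,label=below:$u$] (u2) at (4,-0.7) {};
\draw (u1)--(x)--(v2);
\draw (v1)--(y)--(u2);
\end{tikzpicture}
\caption{The graph $L$. Each of the two branches is repeated $2k+1$ times.}
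\label{figL}
\end{center}
\end{figure}

\begin{lemma}\label{eq}\mbox{}
\begin{enumerate}
\item Every coloring of $L$ gives the same color to $x$ and $y$.
\item For each color, some coloring of $L$ gives that color to $x$ and $y$
and to none of their neighbors.
\item The graph $L+xy$ is planar, and every cycle and every $x$--$y$ path of
$L$ has length at least $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Otherwise, by symmetry, some coloring $c$ has $c(x)=\beta$ and
$c(y)=\alpha$. Consider the $2k+1$ copies of $H$ in which $u$ is joined to
$x$ and $v$ to $y$. At most $k$ of them have $c(u)=\beta$, and at most $k$
have $c(v)=\alpha$. A remaining copy contradicts~\eqref{key}.

\item By the minimality of $G$, the graph $H$ is flexible. So $H$ has a
coloring in which $u$ gets $\alpha$, and a coloring in which $v$ gets
$\beta$. By~\eqref{key}, both $u$ and $v$ get $\alpha$ in the first, and
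both get $\beta$ in the second. Use either one on all the copies of $H$, and
give the opposite color to $x$ and $y$.

\item The graph $L+xy$ is made of subdivisions of $G$ glued along the edge
$xy$, so it is planar. A $u$--$v$ path of $H$ closes a cycle of $G$, so
every $x$--$y$ path of $L$ has length at least $g+1$. A cycle of $L$ either
lies in a copy of $H$ or is the union of two $x$--$y$ paths.
\end{enumerate}
\end{proof}

\section{NP-completeness of $(k,j)$-colorings of planar digraphs}
\label{digraphs}

We use two groups of arcs. The \emph{negation} $w\Rightarrow p$ consists of
$k+1$ arcs from $w$ to $p$. The \emph{fork} $w\to(p,q)$ consists of $k$ arcs
from $w$ to $p$ and one arc from $w$ to $q$. Each group has $k+1$ arcs with
tail $w$, so in every coloring the ends of a negation have distinct colors,
and the three vertices of a fork do not all have the same color. Conversely,
since $k\ge1$, a fork $w\to(p,q)$ has at most $d_{c(w)}$ monochromatic arcs
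whenever
\begin{equation}\label{fork}
c(w)=\A\ \text{ and }\ \B\in\{c(p),c(q)\},
\qquad\text{or}\qquad
c(w)=\B\ \text{ and }\ c(p)=c(q)=\A.
\end{equation}

\begin{lemma}\label{dir}
Deciding whether a planar digraph has a coloring is NP-complete.
\end{lemma}

\begin{proof}
The problem is in NP. Lichtenstein~\cite{Lic82} proved that satisfiability
is NP-complete for CNF formulas with at most three literals per clause whose
variable--clause incidence graph is planar. Let $\Phi$ be such a formula. By
repeating literals, we may assume that every clause has exactly three. Fix a
plane drawing of the incidence graph $I$, with one edge for each occurrence
of a variable in a clause.

We build a digraph $D$ on top of this drawing (Figure~\ref{figD}). Keep the
vertices of $I$ and put a vertex $f$ in each face $f$. On each edge $e$,
going from its variable $X$ to its clause $C$, put vertices
$\ell_e,r_e,s_e,t_e$ in this order. If the occurrence $e$ is positive, take
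$\ell_e$ to be $X$ itself. For one of the three edges $e$ at each clause
$C$, take $t_e$ to be $C$ itself. The arcs of $D$ are the following:
\begin{itemize}
\item $\ell_e\Rightarrow X$, for each negative occurrence $e$ of a variable
$X$;
\item $r_e\to(\ell_e,s_e)$ and $s_e\Rightarrow t_e$, for each edge $e$;
\item $t_{e_1}\to(t_{e_2},t_{e_3})$, for each clause $C$ with edges
$e_1,e_2,e_3$, where $t_{e_1}=C$;
\item $f\Rightarrow r_e$, for each face $f$ and each edge $e$ on its
boundary.
\end{itemize}
The arcs of the first three kinds run along the edges of $I$. The others run
along the edges of the dual of $I$, drawn so that the dual of $e$ crosses
$e$ at $r_e$. Thus $D$ is planar, and it can be built in polynomial time.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[>=stealth,
 negation/.style={->,double,double distance=1.2pt}]
\node (X) at (0,0) {$X$};
\node (l) at (1.6,0) {$\ell_e$};
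\node (r) at (3.2,0) {$r_e$};
\node (s) at (4.8,0) {$s_e$};
\node (t) at (6.4,0) {$t_e$};
\node (C) at (8.4,0) {$C=t_{e_1}$};
\node (t3) at (10.2,1.1) {$t_{e_3}$};
\node (s1) at (10.2,-1.1) {$s_{e_1}$};
\node (f1) at (3.2,1.3) {$f$};
\node (f2) at (3.2,-1.3) {$f'$};
\draw[negation] (l)--(X);
\draw[->] (r)--node[above]{\scriptsize $k$}(l);
\draw[->] (r)--node[above]{\scriptsize $1$}(s);
\draw[negation] (s)--(t);
\draw[->] (C)--node[above]{\scriptsize $k$}(t);
\draw[->] (C)--node[above]{\scriptsize $1$}(t3);
\draw[negation] (s1)--(C);
\draw[negation] (f1)--(r);
\draw[negation] (f2)--(r);
\end{tikzpicture}
\caption{The digraph $D$ along a negative occurrence $e=e_2$ of $X$ in $C$.
Double arrows are negations, and the other arrows carry their multiplicity.}
\label{figD}
\end{center}
\end{figure}

Suppose that $D$ has a coloring. Two faces that share an edge $e$ have the
same color, namely the one opposite to that of $r_e$. Since the dual of $I$
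is connected, all the faces have one color, which we call \emph{true}, and
all the vertices $r_e$ have the other color, which we call \emph{false}. The
colors of the variables now form a truth assignment, and each $\ell_e$
carries the value of the literal of $e$. The fork of a clause is not
monochromatic, so this clause has an edge $e$ such that $t_e$ is true. Then
$s_e$ is false. Since $r_e$ is false too, the fork $r_e\to(\ell_e,s_e)$
forces $\ell_e$ to be true. So every clause is satisfied.

Conversely, take an assignment satisfying $\Phi$, and read $\A$ as false and
$\B$ as true. Color each variable with its value, each $\ell_e$ with the
value of the literal of $e$, each $r_e$ with $\A$, and each face with $\B$.
In each clause, select one edge whose literal is true. Color $(s_e,t_e)$
with $(\A,\B)$ if $e$ is selected, and with $(\B,\A)$ otherwise. No arc of a
negation is monochromatic. The fork at $r_e$ satisfies~\eqref{fork}, because
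$\ell_e$ is colored $\B$ if $e$ is selected and $s_e$ is colored $\B$ if it
is not. The fork of a clause satisfies~\eqref{fork}, because exactly one of
its three vertices is colored $\B$. No vertex is the tail of two forks, so
this is a coloring of $D$.
\end{proof}

\section{NP-completeness of $(k,j)$-colorings of planar graphs}
\label{graphs}

We now prove Theorem~\ref{main}. The problem is in NP, and we reduce to it
the problem of Lemma~\ref{dir}. The graph $L$ of Section~\ref{gadget}
depends only on $k$, $j$, and $g$, so it has constant size.

Given a planar digraph $D$, we build a graph $D'$ by replacing each arc $a$,
from $w$ to $p$, with a new vertex $z_a$, the edge $wz_a$, and a copy of $L$
in which $x=z_a$ and $y=p$. Since $L+xy$ is planar, $L$ can be drawn in
place of an edge, and so $D'$ is planar. The edges $wz_a$ form a forest of
stars. Hence every cycle of $D'$ lies in a copy of $L$ or contains an
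$x$--$y$ path of such a copy. By Lemma~\ref{eq}.3, $D'$ has girth at least
$g$.

Suppose that $D'$ has a coloring. By Lemma~\ref{eq}.1, each $z_a$ has the
color of the head of $a$. So an arc $a$ with tail $w$ is monochromatic
exactly when the edge $wz_a$ is, and the restriction to the vertices of $D$
is a coloring of $D$.

Conversely, let $c$ be a coloring of $D$. Give each $z_a$ the color of the
head of $a$, and color each copy of $L$ by Lemma~\ref{eq}.2. The vertices of
a copy other than $x$ and $y$ respect their bounds. The only monochromatic
edges at the remaining vertices are the edges $wz_a$ for which the arc $a$
is monochromatic. Thus each vertex $w$ of $D$ is incident with at most
$d_{c(w)}$ monochromatic edges. A vertex $z_a$ is incident with at most one,
and if it is incident with one, then it has the color of the tail $w$ of
$a$, and $d_{c(w)}\ge1$ because $a$ is monochromatic. So $D'$ has a
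coloring, which proves Theorem~\ref{main}.\hfill$\Box$

\medskip
Since $k\ge1$, every cycle has a coloring. Adding a disjoint cycle of length
$g$ to $D'$ therefore gives the same conclusion for planar graphs of girth
exactly $g$.

\end{document}
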